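\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kbar}{\overline{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Integral points of bounded degree]{Integral points of bounded degree and the generalized Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levin's theorem describing the affine curves that carry infinitely many integral points of degree at most $d$. After passing to the generalized Jacobian, the geometric part of the proof becomes one lemma of linear algebra. The argument also accounts for all but finitely many of the points individually, which answers two questions of Levin.
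\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and let $C\subset\mathbb{A}^n$ be a nonsingular, geometrically irreducible affine curve over $k$. Write $\tilde{C}$ for its nonsingular projective model and $P_1,\ldots,P_q\in\tilde{C}(\kbar)$ for its points at infinity. Finite sets of places $S$ will always include the archimedean ones, and $\overline{\OO}_{k,S}$ will be the integral closure in $\kbar$ of the ring $\OO_{k,S}$ of $S$-integers. By Siegel's theorem, $C(\OO_{k,S})$ can be infinite only if $\tilde{C}$ has genus zero and $q\leq 2$. Levin \cite[Theorems 1.2 and 1.3]{Lev} found the extension to points of bounded degree.

\begin{theorem}[Levin]
\label{main}
For every positive integer $d$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item For some finite extension $L/k$ and some finite set $S$ of places of $L$, infinitely many $P\in C(\overline{\OO}_{L,S})$ satisfy $[L(P):L]\leq d$.
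\item Some nonconstant morphism $\phi:\tilde{C}\to\mathbb{P}^1$ over $\kbar$, of degree at most $d$, sends each $P_i$ to $0$ or $\infty$.
\item Over $\kbar$, some affine curve $C'\subset C$ has a finite morphism to $\Gm$ of degree at most $d$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. Only (a)$\Rightarrow$(b) is difficult, and we obtain it in a sharper form at no extra cost.

\begin{theorem}
\label{strong}
Assume that $P_1,\ldots,P_q$ are $k$-rational, and fix $S$ and $d$. For all but finitely many $P\in C(\overline{\OO}_{k,S})$ with $[k(P):k]\leq d$, there is a function $\phi\in k(C)$ such that
\[
\deg\phi=[k(P):k],\qquad \phi(P)=1,\qquad \phi(P_i)\in\{0,\infty\}\quad(1\leq i\leq q).
\]
\end{theorem}

Corvaja and Zannier \cite{CZ} obtained a description of this kind for $d=2$ and $q\geq4$, and Levin \cite[Theorem 4.3(b)]{Lev} obtained one when $q>d$ or $\tilde{C}=\mathbb{P}^1$. Levin asked whether the map in (b) can be defined over $L(P_1,\ldots,P_q)$, and whether the rational fibers of such maps always contain all but finitely many of the integral points \cite[Questions 5.3 and 5.4]{Lev}. By Theorem \ref{strong}, both answers are yes.

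The only earlier proof of Theorem \ref{main} that we know is the original one. It maps $\Sym^d(\tilde{C})$ to the ordinary Jacobian and follows a component $W$ of the closure of the integral points. When $W$ is contracted, it uses the unit equation and a study of hyperplane complements. Otherwise it distinguishes three further cases, according to the position of the intersection of the boundary divisors. This part needs two theorems of Faltings, a lemma on the rank of a family of ample divisors, and an inequality of Noguchi and Winkelmann \cite{NW} that rests on Vojta's theorem on semiabelian varieties.

We map $\Sym^d(C)$ instead to the generalized Jacobian with modulus $P_1+\cdots+P_q$. This group records the values of functions at the $P_i$, which is exactly what (b) concerns. A nontrivial fiber of the map produces a function $\phi$, and so does a coset of $\Gm$ meeting the image in infinitely many points (Lemma \ref{key}). If neither occurs, Vojta's theorem makes $W$ birational to an abelian variety, and Faltings' approximation theorem excludes this. The proof thus still depends on deep, ineffective theorems of Vojta and Faltings, both of which also appear in \cite{Lev}. What becomes simpler is the reduction to them. Each is applied once, and the case division, the hyperplane arrangements, the rank lemma and the Noguchi--Winkelmann inequality are not needed.

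Several ingredients are borrowed. The passage to symmetric powers is the one used in \cite{AH,HS,CZ,Lev}, and the easy implications are proved as in \cite{Lev}. The height comparison in Lemma \ref{abelian} is Siegel's classical argument, as adapted in \cite{Fal} and \cite[Theorem 5.5]{Lev}. The link between (c) and nonconstant maps $\Gm\to\Sym^d(C)$, a relative of Lemma \ref{key}, appears in Javanpeykar and Levin \cite[\S5]{JL}. Generalized Jacobians are a standard tool for integral points when $d=1$; see \cite{LL} for a recent instance. We also recall, without having been able to verify it, that expository work of Corvaja and Zannier mentions them in connection with quadratic points.

Section \ref{defs} fixes notation, and Section \ref{inputs} states the two Diophantine theorems and derives one consequence. Theorems \ref{main} and \ref{strong} are proved in Section \ref{proof}. Section \ref{last}, which the proof does not use, contains an example and the holomorphic analogue.

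\section{Definitions}
\label{defs}

For a closed subvariety $W\subset\mathbb{A}^N$ over $\kbar$, we write $W(\OO_{k,S})$ for the set of its points with coordinates in $\OO_{k,S}$. Whenever $k$ is enlarged, $S$ is replaced by the set of places above it, so integral points remain integral. We use the absolute logarithmic height $h$ on affine and projective space, with absolute values normalized accordingly, and the local Weil functions $\lambda_{Y,v}$ of a divisor $Y$; see \cite{BG}. For a divisor $D$ on $\tilde{C}$, put
\[
\mathcal{L}(D)=\{f\in\kbar(C)^*\mid \dv(f)+D\geq0\}\cup\{0\}.
\]

The symmetric power $\Sym^d(C)$ is an affine variety over $k$. Its $\kbar$-points are the effective divisors of degree $d$ on $\tilde{C}$ whose support contains no $P_i$. Its coordinate ring is generated by finitely many symmetric functions $y_1,\ldots,y_N$ on $C^d$. We scale these to be polynomials over $\OO_k$ in the coordinates of $C^d\subset\mathbb{A}^{nd}$, and use them to embed $\Sym^d(C)$ in $\mathbb{A}^N$. Suppose that $P\in C(\overline{\OO}_{k,S})$ has degree $d$ over $k$, and let $D_P$ be the sum of its conjugates. Each $y_j(D_P)$ is Galois invariant and integral over $\OO_{k,S}$, so
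\begin{equation}
\label{integral}
D_P\in\Sym^d(C)(\OO_{k,S}).
\end{equation}

Let $G$ be Rosenlicht's generalized Jacobian of $\tilde{C}$ over $\kbar$, with modulus $P_1+\cdots+P_q$. We recall its basic properties from \cite[Chapter V]{Ser}. The group $G(\kbar)$ consists of the divisors of degree zero supported on $C$, modulo the divisors of functions $f$ with $f(P_1)=\cdots=f(P_q)=1$. There is an exact sequence of algebraic groups
\[
0\longrightarrow T\longrightarrow G\longrightarrow\Jac(\tilde{C})\longrightarrow0,
\]
where $T$ is the quotient of $\Gm^q$ by the diagonal. In particular, $G$ is a semiabelian variety. If $f$ has no zero or pole at any $P_i$, then the class of $\dv(f)$ is the point $(f(P_1):\cdots:f(P_q))$ of $T$.

Fix $Q_0\in C(\kbar)$. The map $Q\mapsto[Q-Q_0]$ is a morphism $C\to G$, and by summation it induces a morphism
\[
\alpha:\Sym^d(C)\longrightarrow G,\qquad D\longmapsto[D-dQ_0].
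\]
The description of $G$ and $T$ gives, for $c_1,\ldots,c_q\in\kbar^*$,
\begin{equation}
\label{abel}
\begin{gathered}
\alpha(D')-\alpha(D)=(c_1:\cdots:c_q)\quad\text{if and only if}\\
D'-D=\dv(f)\text{ for some $f$ with $f(P_i)=c_i$ for all $i$.}
\end{gathered}
\end{equation}
Such an $f$ belongs to $\mathcal{L}(D)$, because $D'$ is effective.

\section{The theorems of Vojta and Faltings}
\label{inputs}

The first result is the Zariski dense case of \cite[Theorem 0.2]{Voj}.

\begin{theorem}[Vojta]
\label{vojta}
Let $X$ be a geometrically irreducible closed subvariety of a semiabelian variety, all over $k$. If the $\OO_{k,S}$-points of some model of $X$ over $\OO_{k,S}$ are Zariski dense in $X$, then $X$ is a translate of a semiabelian subvariety.
\end{theorem}

The second is the case of divisors in \cite[Theorem 2]{Fal}, written with Weil functions in place of $v$-adic distances.

\begin{theorem}[Faltings]
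\label{faltings}
Let $Y$ be an effective divisor on an abelian variety $A\subset\mathbb{P}^m$, all over $k$. For each place $v$ of $k$ and each $\epsilon>0$, the points $a\in A(k)$ outside $Y$ satisfy
\[
\lambda_{Y,v}(a)\leq\epsilon h(a)+O(1).
\]
\end{theorem}

If $Y$ is the polar divisor of $\xi\in k(A)$, then $\log^+|\xi|_v\leq\lambda_{Y,v}+O(1)$. Hence
\begin{equation}
\label{small}
\log^+|\xi(a)|_v\leq\epsilon h(a)+O(1)
\end{equation}
for all $a\in A(k)$ at which $\xi$ is regular.

\begin{lemma}
\label{abelian}
Let $W\subset\mathbb{A}^N$ be an irreducible closed subvariety of positive dimension over $\kbar$. If $W$ is birational to an abelian variety, then $W(\OO_{k,S})$ is not Zariski dense in $W$.
\end{lemma}

\begin{proof}
Let $\beta:W\dashrightarrow A\subset\mathbb{P}^m$ be a birational map to an abelian variety, and enlarge $k$ so that everything is defined over $k$. The coordinate functions of $W$ have the form $\xi_j\circ\beta$ with $\xi_1,\ldots,\xi_N\in k(A)$. Choose a dense open set $W^0\subset W$ on which $\beta$ is given by $m+1$ polynomials without a common zero, and whose image avoids the poles of the $\xi_j$. If $c$ bounds the degrees of these polynomials, then $h(\beta(w))\leq c\,h(w)+O(1)$ on $W^0$. For $S$-integral $w\in W^0$, only the places of $S$ contribute to $h(w)$, and \eqref{small} gives
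\[
h(w)\leq\sum_{v\in S}\sum_{j=1}^N\log^+|\xi_j(\beta(w))|_v\leq \epsilon cN|S|\,h(w)+O(1).
\]
Taking $\epsilon$ small bounds $h(w)$. By Northcott's theorem, $W^0$ contains only finitely many points of $W(\OO_{k,S})$.
\end{proof}

\section{Proof of the main theorem}
\label{proof}

We begin with the two elementary implications of Theorem \ref{main}.

\begin{proof}[Proof of {\upshape(b)$\Rightarrow$(c)$\Rightarrow$(a)}]
Given $\phi$ as in (b), the curve $C'=\phi^{-1}(\Gm)$ lies in $C$ and is finite over $\Gm$ of degree $\deg\phi$. This gives (c).

Given $\phi:C'\to\Gm$ as in (c), let $L/k$ be a finite extension over which $C'$ and $\phi$ are defined. Each coordinate function of $C$ is a root of a monic polynomial over $L[\phi,\phi^{-1}]$. Choose $S$ with $|S|\geq2$ so that these polynomials are defined over $\OO_{L,S}[\phi,\phi^{-1}]$. For each of the infinitely many $u\in\OO_{L,S}^*$, the fiber $\phi^{-1}(u)$ is then a nonempty set of points of $C(\overline{\OO}_{L,S})$ of degree at most $d$ over $L$.
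\end{proof}

For the remaining implication it is convenient to move the values $0,\infty$ to $0,1$, so that prescribing them becomes a linear problem.

\begin{definition}
A divisor $D\in\Sym^d(C)(\kbar)$ is \emph{isolated} if every $f\in\mathcal{L}(D)$ with $f(P_1),\ldots,f(P_q)\in\{0,1\}$ is constant.
\end{definition}

\begin{theorem}
\label{finite}
Only finitely many divisors in $\Sym^d(C)(\OO_{k,S})$ are isolated.
\end{theorem}

All the geometry of the curve that we need is in the next lemma.

\begin{lemma}
\label{key}
Let $D$ be isolated. Then:
\begin{enumerate}[\upshape(i)]
\item $\alpha^{-1}(\alpha(D))=\{D\}$;
\item for each one-dimensional subtorus $H\subset T$, only finitely many points of $\alpha(D)+H$ lie in the image of $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\alpha(D')=\alpha(D)$, then by \eqref{abel} we have $D'-D=\dv(f)$ with $f\in\mathcal{L}(D)$ and all $f(P_i)=1$. So $f$ is constant and $D'=D$.

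(ii) Write $H=\{(t^{a_1}:\cdots:t^{a_q})\mid t\in\kbar^*\}$, with integers $a_i$ that are not all equal, and consider the vector space
\[
V=\{(f(P_1),\ldots,f(P_q))\mid f\in\mathcal{L}(D)\}\subset\kbar^q.
\]
If (ii) fails, then \eqref{abel} shows that $(t^{a_1},\ldots,t^{a_q})\in V$ for infinitely many $t$. Let $\sum b_ix_i$ be any linear form vanishing on $V$. The Laurent polynomial $\sum b_it^{a_i}$ has infinitely many roots, so its coefficient of $t^{a_1}$ is zero. That is, $\sum_{i\in I}b_i=0$, where $I=\{i\mid a_i=a_1\}$. It follows that $V$ contains the indicator vector of $I$. Thus some $f\in\mathcal{L}(D)$ has $f(P_i)=1$ for $i\in I$ and $f(P_i)=0$ for $i\notin I$. Both values occur, so $f$ is nonconstant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that the set $R$ of isolated divisors in $\Sym^d(C)(\OO_{k,S})$ is infinite. Its Zariski closure over $\kbar$ in $\Sym^d(C)\subset\mathbb{A}^N$ has an irreducible component $W$ of positive dimension, and $R\cap W$ is dense in $W$. Let $X$ be the closure of $\alpha(W)$ in $G$.

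Since we are in characteristic zero, $X$ has a dense open subset $X^0\subset\alpha(W)$ over which the fibers of $W\to X$ are either all infinite or all of cardinality $[\kbar(W):\kbar(X)]$. By density, there is a divisor $D\in R\cap W$ with $\alpha(D)\in X^0$. Its fiber is a single point by Lemma \ref{key}(i). Hence $W\to X$ is birational.

Keeping $R$ fixed, enlarge $k$ and $S$ so that $G$, $\alpha$, $W$ and $X$ are defined over $k$, and so that $W\to X$ extends to a morphism from the closure of $W$ in $\mathbb{A}^N_{\OO_{k,S}}$ to a model of $X$. Then $\alpha(R\cap W)$ is a dense set of integral points of this model. By Theorem \ref{vojta}, $X=\alpha(D)+B$ for a semiabelian subvariety $B\subset G$.

If $B\cap T$ were infinite, it would contain a one-dimensional subtorus $H$. The curve $\alpha(D)+H$ would lie in $X$ and meet the open set $X^0$ at $\alpha(D)$, hence in infinitely many points, contrary to Lemma \ref{key}(ii). So $B\to\Jac(\tilde{C})$ has finite kernel, and $B$ is an abelian variety. Now $W$ is birational to $B$ and has a dense set of integral points, which contradicts Lemma \ref{abelian}.
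\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Treating each degree separately, we may assume that $[k(P):k]=d$. The map $P\mapsto D_P$ has finite fibers, so by \eqref{integral} and Theorem \ref{finite} we may discard the finitely many $P$ for which $D_P$ is isolated. For any other $P$ there are $e_1,\ldots,e_q\in\{0,1\}$ such that the affine space
\[
\{f\in\mathcal{L}(D_P)\mid f(P_i)=e_i\text{ for all }i\}
\]
contains a nonconstant function. As $D_P$ and the $P_i$ are defined over $k$, this space is defined over $k$ and is the affine span of its $k$-points. It therefore contains a nonconstant $f\in k(C)$. The polar divisor of $f$ is nonzero, Galois invariant and at most $D_P$, so it equals $D_P$. Then $\phi=f/(f-1)$ has degree $d$, takes the value $1$ at $P$, and takes the value $0$ or $\infty$ at each $P_i$.
\end{proof}

\begin{proof}[Proof of {\upshape(a)$\Rightarrow$(b)}]
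Enlarging $L$ preserves integrality and does not increase degrees, so we may assume that the $P_i$ are $L$-rational. Theorem \ref{strong}, applied over $L$, provides $\phi$. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{An example and some remarks}
\label{last}

Here is a consequence of Theorem \ref{strong} outside the range $q>d$.

\begin{example}
Let $\tilde{C}$ have genus $2$, with exactly three points at infinity, all $k$-rational. All but finitely many cubic $S$-integral points $P$ have a map $\phi$ as in Theorem \ref{strong}. Two of the points at infinity lie in the same fiber of $\phi$, so $D_P\sim P_i+P_j+Q$ for some $i\neq j$ and $Q\in\tilde{C}(k)$. By Faltings' theorem on curves, $\tilde{C}(k)$ is finite. By Riemann--Roch, each complete linear system of degree $3$ is a pencil. Hence finitely many maps $\tilde{C}\to\mathbb{P}^1$ of degree $3$ over $k$ contain all but finitely many of the cubic $S$-integral points in their $k$-rational fibers.
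\end{example}

\begin{remark}
\label{open}
For Theorem \ref{main} alone, Lemma \ref{abelian} can be skipped. If (b) fails, then every effective divisor on $C$ of degree at most $d$ is isolated, since otherwise $f/(f-1)$ would satisfy (b). So $\alpha$ is injective. The birational morphism $W\to X$ in the proof of Theorem \ref{finite} is then an open immersion, by Zariski's main theorem. Thus $W$ is an affine open subset of an abelian variety, that is, the complement of an ample divisor. Such a variety has finitely many integral points by the corollary to \cite[Theorem 2]{Fal}.
\end{remark}

\begin{remark}
Lemma \ref{key} is equally valid over $\mathbb{C}$, and it yields Levin's extension of Picard's theorem \cite[Theorem 1.5]{Lev}. This says that a complex affine curve $C$ satisfies (b) exactly when there are a finite analytic covering $\pi:M\to\mathbb{C}$ of degree $e\leq d$, with $M$ connected, and a nonconstant holomorphic map $F:M\to C$.

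Given $\phi$, take for $M$ the normalization of a component of $\{(z,Q)\in\mathbb{C}\times C\mid\exp z=\phi(Q)\}$. Conversely, given $\pi$ and $F$, the map $z\mapsto F_*\pi^*(z)$ is a nonconstant holomorphic map $\mathbb{C}\to\Sym^e(C)$. Let $W$ be the Zariski closure of its image, and $X$ the closure of $\alpha(W)$. Noguchi \cite{Nog} proved that the Zariski closure of an entire curve in a semiabelian variety is a translate of a semiabelian subvariety, and this replaces Theorem \ref{vojta} for $X$. If (b) failed, the proof of Theorem \ref{finite} and Remark \ref{open} would identify $W$ with the complement of an ample divisor in an abelian variety. But by Siu and Yeung \cite{SY}, every holomorphic map from $\mathbb{C}$ to such a complement is constant.
\end{remark}

\end{document}
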